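\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,esint}
\usepackage[left=2.2cm,right=2.2cm,top=2.8cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ei}{E_{\mathrm{int}}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\big\langle #1\big\rangle}
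\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\bfseries Loss of Surface Tension and Pinning in the Sharp Interface Limit
of the Compressible Navier--Stokes/Allen--Cahn System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp interface limit of Blesgen's compressible
Navier--Stokes/Allen--Cahn system in two and three space dimensions. It is not the
limit known from the incompressible theory. Let $\eps$ be the interfacial thickness
and $M$ the Mach number. If $M^2\gg\eps$, in particular if $M=1$, the diffuse
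interface cavitates and loses its whole energy in an initial layer. Solutions with
the usual well-prepared data then converge to a Navier--Stokes flow \emph{without
surface tension}. The threshold is sharp. If $M^2=\kappa\eps$ with $\kappa$ below an
explicit constant, the limit is the classical incompressible two-phase flow with an
explicit surface tension $\sigma_\kappa>0$. In both regimes the mean curvature term
in the motion law disappears, although the mobility is fixed. The results hold for
weak solutions, without symmetry, as long as the limit system has a smooth solution.
The proofs rest on a balance of normal stresses inside the diffuse interface and on a
relative entropy that contains a time-dependent artificial pressure.
\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

Diffuse interface models replace the surface between two fluids by a layer of small
thickness $\eps>0$, across which an order parameter $c_\eps$ passes from $-1$ to $1$.
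Surface tension is not imposed in such a model. It is supposed to emerge from the
stresses in the layer as $\eps\to0$, and the sharp interface limit is the problem of
deciding whether it does. For the incompressible Navier--Stokes/Allen--Cahn system
this is now well understood. The model was, however, introduced by Blesgen
\cite{Blesgen} for compressible fluids. In its barotropic form it reads
\begin{subequations}\label{eq:NSAC}
\begin{align}
\partial_t\rho_\eps+\Div(\rho_\eps\ve_\eps)&=0,\label{eq:mass}\\
\partial_t(\rho_\eps\ve_\eps)+\Div(\rho_\eps\ve_\eps\otimes\ve_\eps)
 -\Div\bS(\nabla\ve_\eps)+\tfrac1{M^2}\nabla p(\rho_\eps)&=-\Div\bT_\eps,\label{eq:mom}\\
\partial_t(\rho_\eps c_\eps)+\Div(\rho_\eps c_\eps\ve_\eps)&=-\tfrac{m_0}{\eps}\mu_\eps,\label{eq:AC}\\
\rho_\eps\mu_\eps&=\tfrac1\eps\rho_\eps f'(c_\eps)-\eps\Delta c_\eps\label{eq:mu}
\end{align}
\end{subequations}
in $\Omega\times(0,T_0)$, with $\ve_\eps=0$ and $\no_{\partial\Omega}\cdot\nabla c_\eps=0$
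on $\partial\Omega$ and with initial values $(\rho_{0,\eps},\ve_{0,\eps},c_{0,\eps})$.
Here $\rho_\eps$ is the density, $\ve_\eps$ the velocity, $\mu_\eps$ the chemical
potential, $M=M_\eps\in(0,1]$ the Mach number and $m_0>0$ a fixed mobility. The
viscous and capillary stresses, the pressure and the double well potential are
\begin{gather*}
\bS(\nabla\ve)=\nu(\nabla\ve+\nabla\ve^T)+\lambda(\Div\ve)\bI,\qquad
\bT_\eps=\eps\nabla c_\eps\otimes\nabla c_\eps-\tfrac\eps2|\nabla c_\eps|^2\bI,\\
p(\rho)=\rho^\gamma,\qquad f(c)=\tfrac14(1-c^2)^2.
\end{gather*}
With $\Pi(\rho)=\frac1{\gamma-1}(\rho^\gamma-1-\gamma(\rho-1))$, the total and the
interfacial energy are
\[
E=\int_\Omega\Big(\tfrac12\rho_\eps|\ve_\eps|^2+\tfrac1{M^2}\Pi(\rho_\eps)\Big)\sd x+\Ei,
\qquad
\Ei=\int_\Omega\Big(\tfrac\eps2|\nabla c_\eps|^2+\tfrac1\eps\rho_\eps f(c_\eps)\Big)\sd x .
\]

For $M=0$ one has formally $\rho_\eps\equiv1$, and \eqref{eq:NSAC} becomes the system
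studied by Hensel and Liu \cite{HL} and, with variable viscosity, by Abels, Fei, Liu,
and Moser \cite{AFLM}. Its solutions converge to those of
\begin{subequations}\label{eq:TP}
\begin{alignat}{2}
\partial_t\ue+\ue\cdot\nabla\ue-\nu\Delta\ue+\nabla\pi=0,\quad\Div\ue&=0
 &\qquad&\text{in }\Omega\setminus\Gamma_t,\\
\llbracket\ue\rrbracket=0,\quad
\llbracket\nu(\nabla\ue+\nabla\ue^T)-\pi\bI\rrbracket\no&=-\sigma H_{\Gamma_t}\no
 &&\text{on }\Gamma_t,\\
V_{\Gamma_t}-\no\cdot\ue&=mH_{\Gamma_t}&&\text{on }\Gamma_t,
\end{alignat}
\end{subequations}
$\ue|_{\partial\Omega}=0$, with $m=m_0$ and
$\sigma=\sigma_0:=\int_{-1}^1\sqrt{2f(c)}\sd c$. Here $\Gamma_t=\partial\Omega_t^+$
has interior normal $\no$, normal velocity $V_{\Gamma_t}$ and mean curvature
$H_{\Gamma_t}$, and $\llbracket\cdot\rrbracket$ is the jump in the direction $\no$.
We write $\chi(\cdot,t)$ for the characteristic function of $\Omega_t^+$ and
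$|\Gamma_t|$ for the area of $\Gamma_t$.

It is natural to expect that \eqref{eq:NSAC} converges to a compressible version of
\eqref{eq:TP} for fixed $M$, and to \eqref{eq:TP} with
$(\sigma,m)=(\sigma_0,m_0)$ whenever $M\to0$. We show that both expectations are
wrong.

\begin{assumption}\label{ass:main}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain, $\gamma\ge2$, $\nu>0$
and $\bar\nu:=2\nu+\lambda>0$. Let $\Omega_0^+\Subset\Omega$ be a nonempty open set
with smooth boundary $\Gamma_0$, and let $\ue_0$ be a bounded vector field. Let
$(\rho_\eps,\ve_\eps,c_\eps,\mu_\eps)$ be weak solutions of \eqref{eq:NSAC} on
$[0,T_0]$ in the sense of Definition~\ref{def:weak} such that, as $\eps\to0$,
\[
c_{0,\eps}\to2\chi(\cdot,0)-1\quad\text{in }L^1(\Omega),\qquad
\int_\Omega\rho_{0,\eps}|\ve_{0,\eps}-\ue_0|^2\sd x\to0 .
\]
\end{assumption}

The first result concerns the initial data that are well prepared for the
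incompressible model.

\begin{thm}[Loss of surface tension]\label{thm:loss}
Let Assumption~\ref{ass:main} hold with
\[
\rho_{0,\eps}\equiv1,\qquad \Ei(0)\to\sigma_0|\Gamma_0|.
\]
Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $M=1$, and $(r,\ue)$ with $r>0$, $r|_{t=0}=1$ is a smooth solution on
$\overline\Omega\times[0,T_0]$ of
\[
\partial_tr+\Div(r\ue)=0,\qquad r(\partial_t\ue+\ue\cdot\nabla\ue)+\nabla p(r)=\Div\bS(\nabla\ue).
\]
\item[(b)] $M\to0$, $M^2/\eps\to\infty$, $r\equiv1$, and $\ue$ is a smooth solution on
$\overline\Omega\times[0,T_0]$ of the incompressible Navier--Stokes equations with
viscosity $\nu$.
\end{enumerate}
In both cases let $\ue|_{\partial\Omega}=0$, $\ue|_{t=0}=\ue_0$, and let $\Omega_t^+$
be the image of $\Omega_0^+$ under the flow of $\ue$. Then for every $t_0\in(0,T_0)$
\begin{equation}\label{eq:loss}
\esssup_{t_0<t<T_0}\Big(\Ei+\int_\Omega\Big(\rho_\eps|\ve_\eps-\ue|^2
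+\frac{|\rho_\eps-r|^2}{M^2}\Big)\sd x\Big)
+\int_{t_0}^{T_0}\|\nabla(\ve_\eps-\ue)\|_{L^2}^2\sd t\to0
\end{equation}
as $\eps\to0$. Moreover, $c_\eps\to2\chi-1$ in $L^1(\Omega\times(0,T_0))$.
\end{thm}

Surface tension appears when $M^2$ is of order $\eps$. For $\kappa>0$ we set
\begin{equation}\label{eq:sigmakappa}
W_\kappa(c):=\min_{\rho\ge0}\Big(\rho f(c)+\tfrac1\kappa\Pi(\rho)\Big),\qquad
\sigma_\kappa:=\int_{-1}^1\sqrt{2W_\kappa(c)}\sd c .
\end{equation}
The number $\sigma_\kappa$ decreases from $\sigma_0$ to $0$ as $\kappa$ increases from
$0$ to $\infty$. For $\kappa<\frac{4\gamma}{\gamma-1}$ and $|c|\le1$ the minimum is
attained at the positive density
\[
R_\kappa(c)=\Big(1-\tfrac{\gamma-1}\gamma\,\kappa f(c)\Big)^{\frac1{\gamma-1}} .
\]
For example, $W_\kappa=f-\frac\kappa4f^2$ in this range if $\gamma=2$.

\begin{thm}[Reduced surface tension and pinning]\label{thm:pin}
Let Assumption~\ref{ass:main} hold with $M^2=\kappa\eps$ for a fixed
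$\kappa\in(0,\frac{4\gamma}{\gamma-1})$ and with
\begin{equation}\label{eq:wellprep}
\Ei(0)+\frac1{M^2}\int_\Omega\Pi(\rho_{0,\eps})\sd x\to\sigma_\kappa|\Gamma_0| .
\end{equation}
Let $(\ue,\pi,\Gamma)$ be a solution of \eqref{eq:TP} on $[0,T_0]$ with
\[
\sigma=\sigma_\kappa,\qquad m=0
\]
and initial values $(\ue_0,\Gamma_0)$. Assume that $\Omega_t^+\Subset\Omega$ evolves
smoothly and that $(\ue,\pi)$ is smooth on the closure of either phase. Then, as
$\eps\to0$,
\[
\esssup_{0<t<T_0}\int_\Omega\Big(\rho_\eps|\ve_\eps-\ue|^2+|c_\eps-(2\chi-1)|
+\tfrac1\eps|\rho_\eps-R_\kappa(c_\eps)|^2\Big)\sd x
+\int_0^{T_0}\|\nabla(\ve_\eps-\ue)\|_{L^2}^2\sd t\to0,
\]
and $\Ei+M^{-2}\int_\Omega\Pi(\rho_\eps)\sd x\to\sigma_\kappa|\Gamma_t|$ in
$L^\infty(0,T_0)$.
\end{thm}

\begin{rem}
Take $\ue_0=0$ in Theorem~\ref{thm:loss}. Then $\ue\equiv0$ and $T_0$ is arbitrary. So
in the limit a drop of any smooth shape stays at rest forever. It neither becomes
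round nor shrinks.

The loss of energy is accompanied by cavitation. If $\rho_\eps\ge r_0>0$ on a time
interval, then $\Ei\ge\sqrt{r_0}\int_\Omega\sqrt{2f(c_\eps)}|\nabla c_\eps|\sd x$ there.
By lower semicontinuity of the total variation this contradicts \eqref{eq:loss}. Hence
the essential infimum of $\rho_\eps$ over $\Omega\times(t_1,t_2)$ tends to zero for all
$0<t_1<t_2\le T_0$.
\end{rem}

\begin{rem}
Data satisfying \eqref{eq:wellprep} exist. One takes for $c_{0,\eps}$ a
Modica--Mortola recovery sequence \cite{Modica} for the potential $W_\kappa$, and sets
$\rho_{0,\eps}=R_\kappa(c_{0,\eps})$. For the local well-posedness of the classical
two-phase problem, that is \eqref{eq:TP} with $m=0$, we refer to \cite{PS}.
\end{rem}

\begin{rem}
The theorems give no rates. They do not cover $\kappa\ge\frac{4\gamma}{\gamma-1}$,
where the optimal profile contains vacuum, nor $M^2\ll\eps$. Heuristically, moving a
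density dip of depth $\kappa$ through the fluid dissipates energy at the rate
$\kappa^2/\eps$. We therefore expect the mean curvature term to return only for
$M^2\lesssim\eps^{3/2}$, but we do not prove this.
\end{rem}

\paragraph{Literature overview.}
For incompressible fluids and fixed mobility, convergence to a smooth limit flow was
proved with asymptotic expansions by Abels and Liu \cite{AL} for the Stokes system, by
Abels and Fei \cite{AF} in two dimensions, and in \cite{AFLM} in three dimensions. Hensel
and Liu \cite{HL} used the relative entropy method of Fischer, Laux, and Simon
\cite{FLS} and Fischer and Hensel \cite{FH}. Liu and Tonegawa \cite{LT} recently
obtained global convergence to a Brakke flow in two dimensions. Abels, Fischer, and
Moser \cite{AFM} derived the classical two-phase flow from mobilities
$m_0\eps^\beta$, $0<\beta<2$.

Weak solutions of compressible Navier--Stokes/Allen--Cahn systems with fixed $\eps$
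were constructed by Feireisl, Petzeltov\'a, Rocca, and Schimperna \cite{FPRS} and, for
$p(\rho)=\rho^\gamma$ with $\gamma>2$, by Chen, Wen, and Zhu \cite{CWZ}. Local strong
solutions are due to Kotschote \cite{Kotschote}. Low Mach number limits of diffuse
interface models with fixed $\eps$ are treated in \cite{ALN,LX}. For the limit
$\eps\to0$ in several dimensions we are only aware of formal results. Chen, He, Shi, and
Wang \cite{CHSW} applied matched asymptotic expansions to the heat-conducting system.
They found a Young--Laplace jump of the stress and, for the mobility scaling in
\eqref{eq:AC}, a curvature term in the motion law. Theorem~\ref{thm:loss} shows that
the corresponding statement for \eqref{eq:NSAC} is false. Formal limits for other
scalings or other free energies, to which our theorems do not apply, can be found in
\cite{Witterstein,DGK}. For the static Navier--Stokes--Korteweg model, Hermsd\"orfer,
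Kraus, and Kr\"oner \cite{HKK} observed earlier that the Young--Laplace law is
recovered only after a suitable rescaling.

\paragraph{Strategy and Novelties.}
The mechanism is simple. The normal component of $\bT_\eps$ in the layer is a positive
pressure of size $1/\eps$. An incompressible fluid balances it by a negative pressure
of the same size. A compressible fluid can lower its pressure by at most $M^{-2}$. If
$M^2\gg\eps$, the layer is therefore pushed apart on the time scale $\eps$, and only
viscosity resists. The difficulty is to exclude that a weak solution stores the
released energy in another form during this large deformation, for instance in
corrugations of the layer or in concentrations of density or momentum.

Our first tool is a balance of normal stresses \emph{inside} the layer,
Proposition~\ref{prop:balance}. It is a relative of Lions' effective viscous flux
identity \cite{Lions}. We prove it by testing the momentum equation with a Lipschitz
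vector field built from the solution itself. The position of the layer then need not be
known up to $o(\eps)$, and the errors are linear in the relative entropy.

Our second tool is a relative entropy for the initial layer. We construct the
one-dimensional expanding profile and regard it, at each rescaled time $\tau$, as the
optimal profile for an artificial internal energy $G(\rho,\tau)$. This energy is a
Legendre transform and is infinitely stiff at $\tau=0$. The singular terms
nevertheless combine to two negative squares, see \eqref{eq:squares}.

For Theorem~\ref{thm:pin} we follow the scheme of \cite{FLS,HL,AFM}, with two new
steps. A fluid particle can change its phase only by crossing the density dip, and
viscosity prevents this (Lemma~\ref{lem:pin}). The equipartition error, which was
identified as the critical term in \cite{AFM}, is controlled by combining
Proposition~\ref{prop:balance} with explicit multipliers (Lemma~\ref{lem:equi}).

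Section~\ref{sec:prelim} collects notation and standard facts.
Section~\ref{sec:balance} contains the stress balance, Section~\ref{sec:layer} the
analysis of the initial layer, and Section~\ref{sec:critical} the estimates for
$M^2=\kappa\eps$. Both theorems are proved in Section~\ref{sec:conv}.

\section{Notations and Preliminaries}\label{sec:prelim}

From now on we omit the index $\eps$ of solutions. We write $\|\cdot\|$ for the norm of
$L^2(\Omega)$ and
\[
\avg{g}:=\frac1\eps\int_\Omega g\sd x .
\]
Subscripts $c,\rho,\phi,t,\tau$ on functions of these variables denote partial
derivatives. Constants $C$ do not depend on $\eps$, which is always sufficiently small.
Let $\Pi(\rho|r)=\Pi(\rho)-\Pi(r)-\Pi'(r)(\rho-r)$. Since $\gamma\ge2$, we have for
$\rho\ge0$ and $r$ in a compact subset of $(0,\infty)$
\begin{equation}\label{eq:Pi}
|\rho-r|^2\le C\,\Pi(\rho|r),\qquad p(\rho)-p(r)=p'(r)(\rho-r)+(\gamma-1)\Pi(\rho|r).
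\end{equation}
For $\ve,\bX\in H^1_0(\Omega)^d$, integration by parts gives
\begin{equation}\label{eq:divcurl}
\int_\Omega\bS(\nabla\ve):\nabla\bX\sd x
=\int_\Omega\big(\bar\nu\Div\ve\Div\bX+\nu\curl\ve\cdot\curl\bX\big)\sd x .
\end{equation}

\subsection{Weak Solutions}

\begin{defn}\label{def:weak}
A weak solution of \eqref{eq:NSAC} consists of
$0\le\rho\in L^\infty(0,T_0;L^\gamma)\cap C([0,T_0];L^1)$, $\ve\in L^2(0,T_0;H^1_0)$,
$c\in L^\infty(0,T_0;H^1)$ with $|c|\le1$, and $\mu\in L^2(0,T_0;L^2)$ with the
following properties. The functions $\rho,\rho\ve,\rho c$ are weakly continuous in time
and attain their initial values. Equations \eqref{eq:mass}--\eqref{eq:AC} hold in the
sense of distributions. For almost every $t$,
\begin{equation}\label{eq:weakmu}
\int_\Omega\rho\mu\varphi\sd x=\int_\Omega\Big(\tfrac1\eps\rho f'(c)\varphi
+\eps\nabla c\cdot\nabla\varphi\Big)\sd x\qquad
\text{for all }\varphi\in H^1(\Omega)\cap L^\infty(\Omega),
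\end{equation}
and the energy inequality holds:
\begin{equation}\label{eq:energy}
E(t)\le\widetilde E(t):=E(0)-\int_0^t\Big(\bar\nu\|\Div\ve\|^2+\nu\|\curl\ve\|^2
+\tfrac{m_0}\eps\|\mu\|^2\Big)\sd s .
\end{equation}
\end{defn}

For classical solutions the bound $|c|\le1$ is propagated by the maximum principle. In
both theorems $E(0)$ is bounded. Therefore
\begin{equation}\label{eq:apriori}
\esssup_t\Big(\|\sqrt\rho\,\ve\|+\tfrac1M\|\rho-1\|+\Ei\Big)
+\int_0^{T_0}\Big(\|\nabla\ve\|^2+\tfrac1\eps\|\mu\|^2\Big)\sd t\le C .
\end{equation}
Outside $\Omega$ we extend $\rho$ by $1$, and $\ve$, $c$, $\mu$, $\ue$ by $0$.

\begin{lem}\label{lem:renorm}
Let $B=B(\rho,c,t)$ be of class $C^1$. Assume either that $B$ is independent of $c$ with
$B_\rho,B_t$ bounded, or that $B$ vanishes for $\rho$ outside a compact subset of
$(0,\infty)$. Then $B(\rho,c,t)$ is continuous in time with values in $L^1(\Omega)$,
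and in the sense of distributions on $\R^d\times(0,T_0)$
\begin{equation}\label{eq:renorm}
\partial_t[B(\rho,c,t)]+\Div(B\ve)=B_t+(B-\rho B_\rho)\Div\ve-\frac{m_0}{\eps\rho}B_c\,\mu .
\end{equation}
\end{lem}

\begin{proof}
We have $\rho,\rho c\in L^\infty(0,T_0;L^2(\Omega))$ and $\ve\in L^2(0,T_0;H^1_0)$. By
Hardy's inequality, \eqref{eq:mass} and \eqref{eq:AC} hold on $\R^d$. By the commutator
lemma of DiPerna and Lions \cite[Lemma~II.1]{DL}, the spatial mollifications of $\rho$
and $\rho c$ solve the same equations up to errors that tend to zero in
$L^1_{\mathrm{loc}}$. In particular they converge in $C([0,T_0];L^1_{\mathrm{loc}})$.
In both cases $B$ can be written as a $C^1$ function of $(\rho,\rho c,t)$ with bounded
gradient. We apply the chain rule and pass to the limit.
\end{proof}

We record a special case. Let $\Psi(c)=c-c^3/3$ and $b\in C^1_c((0,\infty))$. Since
$(\Psi')^2=4f$, Lemma~\ref{lem:renorm} and \eqref{eq:apriori} give
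\begin{equation}\label{eq:phase}
\partial_t(b\Psi)+\Div(b\Psi\ve)=(b-\rho b')\Psi\Div\ve+s_\eps,\qquad
\|s_\eps\|_{L^1(\Omega\times(0,t))}^2\le C\int_0^t\Ei\sd s,
\end{equation}
where $b=b(\rho)$ and $\Psi=\Psi(c)$.

\subsection{Relative Energy}

Given $(r,\ue)$ with $\ue|_{\partial\Omega}=0$, we put $\we=\ve-\ue$ and
\begin{equation}\label{eq:F}
\cF:=\widetilde E-E+\Ei+\int_\Omega\Big(\tfrac12\rho|\we|^2+\tfrac1{M^2}\Pi(\rho|r)\Big)\sd x .
\end{equation}
The next lemma is the relative energy inequality of Feireisl, Jin, and Novotn\'y
\cite{FJN} with the additional stress $\bT$. Let $\nu_0=\frac12\min(\nu,\bar\nu)$.

\begin{lem}\label{lem:rel}
The following holds for almost all $s<t$, and also for $s=0$.
\begin{enumerate}
\item[(a)] If $M=1$ and $(r,\ue)$ is as in Theorem~\ref{thm:loss}(a), then
$\cF\big|_s^t+\nu_0\int_s^t\|\nabla\we\|^2\le C\int_s^t\cF$.
\item[(b)] Let $r\equiv1$. Let $\ue,\nabla\ue,q$ be Lipschitz in $(x,t)$, with $\Div\ue=0$
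and $\partial_t\ue+\ue\cdot\nabla\ue-\nu\Delta\ue+\nabla q=\mathbf g$. Then
\[
\cF\big|_s^t+\int_s^t\Big(\nu_0\|\nabla\we\|^2+\tfrac{m_0}\eps\|\mu\|^2\Big)
\le\int_s^t\!\!\int_\Omega\big(C\rho|\we|^2-\bT:\nabla\ue-\we\cdot\mathbf g\big)+CM .
\]
Moreover, $\int_s^t\int_\Omega\we\cdot\nabla\varphi=O(M)$ for every Lipschitz function
$\varphi(x,t)$.
\end{enumerate}
In both cases $\big|(\cF-\widetilde E)|_0^t\big|\le C\sqrt t$.
\end{lem}

\begin{proof}
We have
$\cF-\widetilde E=\int_\Omega\rho(\frac12|\ue|^2-\ve\cdot\ue)+M^{-2}(p(r)-1-\rho\Pi'(r))$.
Testing \eqref{eq:mom} with $\ue$ and \eqref{eq:mass} with $\frac12|\ue|^2$ yields
\[
\int_\Omega\rho\big(\tfrac12|\ue|^2-\ve\cdot\ue\big)\Big|_s^t
=\int_s^t\!\!\int_\Omega\Big((\bS(\nabla\ve)-\bT):\nabla\ue
-\rho\we\cdot(\partial_t\ue+\ve\cdot\nabla\ue)-\frac{p(\rho)}{M^2}\Div\ue\Big).
\]
In case (a), the continuity equations for $\rho$ and $r$ give in addition
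\[
\int_\Omega\big(p(r)-\rho\Pi'(r)\big)\Big|_s^t
=\int_s^t\!\!\int_\Omega\Big(\big(p(r)+p'(r)(\rho-r)\big)\Div\ue-\rho\we\cdot\nabla\Pi'(r)\Big).
\]
These identities and \eqref{eq:apriori} imply the last assertion. We now add
$\widetilde E|_s^t$ and insert the equation for $\ue$. This gives
\[
\cF\big|_s^t+\int_s^t\!\!\int_\Omega\Big(\bS(\nabla\we):\nabla\we+\tfrac{m_0}\eps\mu^2
+(\rho\we\otimes\we+\bT):\nabla\ue\Big)=-\int_s^t\!\!\int_\Omega Y,
\]
where
\begin{alignat*}{2}
Y&=(\gamma-1)\Pi(\rho|r)\Div\ue+\tfrac{\rho-r}r\,\we\cdot\Div\bS(\nabla\ue)&\qquad&\text{in case (a)},\\
Y&=\we\cdot(\mathbf g-\nabla q)+(\rho-1)\,\we\cdot(\partial_t\ue+\ue\cdot\nabla\ue)&&\text{in case (b)}.
\end{alignat*}
Assertion (a) follows from \eqref{eq:Pi}, $\|\bT\|_{L^1}\le C\Ei$, and the
inequalities of Poincar\'e and Young. In case (b), $\Div\ue=0$ and \eqref{eq:mass} give
\[
\int_s^t\!\!\int_\Omega\we\cdot\nabla\varphi
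=\int_\Omega(\rho-1)\varphi\Big|_s^t-\int_s^t\!\!\int_\Omega(\rho-1)(\partial_t\varphi+\ve\cdot\nabla\varphi)=O(M).
\]
We apply this with $\varphi=q$. The second term of $Y$ contributes $O(M)$ by
\eqref{eq:apriori}.
\end{proof}

\subsection{Interfaces and the Excess}\label{subsec:excess}

Let $(\Gamma_t)$ be a smoothly evolving, possibly stationary, closed hypersurface in
$\Omega$. Let $d_\Gamma$ be its signed distance function, positive in $\Omega_t^+$. We
fix $\delta_0>0$ such that $d_\Gamma$ is smooth on $\{|d_\Gamma|\le2\delta_0\}$ and this
set does not meet $\partial\Omega$. We put $\no=\nabla d_\Gamma$ there, and let $\no$ be
a fixed unit vector elsewhere. For a smooth even function $\zeta_0$ with values in
$[0,1]$, support in $(-\delta_0,\delta_0)$ and $\zeta_0(0)=1$, let
\[
\zeta=\zeta_0(d_\Gamma),\qquad\xi=\zeta\no .
\]
Given a potential $W=W(c,t)\ge0$, we define
\[
Q=\sqrt{2W},\qquad\psi=\int_{-1}^cQ\sd c',\qquad\ee=\eps\nabla c-Q\no,\qquad e_n=\ee\cdot\no .
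\]
As in \cite{FLS}, the \emph{excess} is
\[
h:=\tfrac12|\eps\nabla c|^2+W-\eps\,\xi\cdot\nabla\psi
=\tfrac\zeta2|\ee|^2+(1-\zeta)\big(\tfrac12|\eps\nabla c|^2+W\big).
\]
It follows that
\begin{gather}
|\ee|^2\le4h,\qquad(1-\zeta)\big(|\eps\nabla c|^2+Q^2\big)\le2h,\label{eq:h1}\\
|\eps\nabla c|^2=Q^2+2Qe_n+O(h),\qquad\eps Q\,\xi\cdot\nabla c=Q^2+Qe_n+O(h),\label{eq:h2}
\end{gather}
with absolute constants.

\section{Balance of Normal Stresses in the Diffuse Interface}\label{sec:balance}

In this section we work on a time interval $[0,T_\eps]\subset[0,T_0]$, with
$W,Q,\ee$ as in Section~\ref{subsec:excess}.

\begin{assumption}\label{ass:balance}
There are constants $C_0$, $0<r_0<1<r_1$ and $\iota\in\{0,1\}$, a vector field $\ue$
with $|\ue|\le C_0$, and a function $\cE(t)\le C_0$ such that, with $\we=\ve-\ue$,
\begin{equation}\label{eq:coerc}
\avg{Q^2}\le C_0,\qquad
\int_\Omega\rho|\we|^2\sd x+\avg{|\ee|^2+(1+\rho)1_{\{\rho\notin[r_0,r_1]\}}}\le C_0\,\cE .
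\end{equation}
Moreover, $U(c,t)$ and $\Theta(c,t)$ are $C^1$ functions with
\begin{equation}\label{eq:UTheta}
\Theta=QU_c,\qquad Q+|U|+|U_c|+|\Theta_c|\le C_0,\qquad\eps|U_t|+\eps|\Theta_t|\le C_0\,\iota .
\end{equation}
\end{assumption}

Define the effective viscous flux
\[
\Sigma:=\bar\nu\Div\ve-\frac{p(\rho)-1}{M^2}-\frac W\eps .
\]
Up to terms quadratic in $\ee$, the normal capillary stress $\no\cdot\bT\no$ equals
$(W+Qe_n)/\eps$. In a flat layer without inertia, $\eps\Sigma-Qe_n$ would therefore
vanish to first order. The next result is a weak form of this statement.

\begin{prop}\label{prop:balance}
Let Assumption~\ref{ass:balance} hold. Let $a(x,t)$ be Lipschitz and supported in
$\{|d_\Gamma|\le\delta_0\}$, with $|a|\le C_0$, and put
$\alpha=\sup_t\|a(t)\|_{L^4}$. Let $\Sigma=\Sigma_1+\Sigma_2$ be any decomposition and
\[
\cD:=\eps\|\Sigma_2\|^2+\eps\|\curl\ve\|^2+\|\mu\|^2 .
\]
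Then for all $\delta\in(0,1]$, all $t\le T_\eps$ and all $\eps\le\eps_0(a)$
\begin{align*}
\Big|\int_0^t\avg{a\Theta(\eps\Sigma-Qe_n)}\sd s\Big|
&\le\int_0^t\big(\delta\cD+C_\delta\cE+C\|\Sigma_1\|_{L^1}\big)\sd s\\
&\quad+C\alpha\big(\eps+\sqrt{\eps t}+\iota t\big)+C_{a,\delta}\big(\sqrt\eps\,t+\eps\sqrt t\big).
\end{align*}
The constants depend on $U,\Theta$ only through $C_0$, and only $C_{a,\delta}$ depends
on $a$.
\end{prop}

\begin{proof}
We would like to test \eqref{eq:mom} with $\eps aU\no$, whose gradient is close to
$a\Theta\,\no\otimes\no$. This field is not Lipschitz, and its time derivative is not
controlled near vacuum. We regularize it in a way that leaves exact one-dimensional
profiles unchanged.

By a fixed finite partition of unity, we may assume that near $\supp a$ there is a
smooth field $P(x,t)$ of rotations mapping the last basis vector to $\no$. In Steps 1--3
the point $x$ lies in $\supp a(\cdot,t)$, and norms of functions defined there are taken
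over this set.

\smallskip\noindent\emph{Step 1: Averaging over cylinders.}
Let $Z=\{y=(y',y_d):|y'|<1,\ 0<y_d<1\}$. Let $\mathfrak m$ be the sum of the Lebesgue
measure on $Z$ and the surface measure on $\partial Z$. For $j=0,1$ define
\[
\cA_jg(x)=\fint_Z(1-y_d)^jg(x-\eps Py)\sd y,\qquad
\cM g(x)=\int|g(x-\eps Py)|\sd\mathfrak m(y),\qquad P=P(x,t).
\]
The maps $x\mapsto x-\eps P(x,t)y$ are uniformly bi-Lipschitz, so $\cM$ is bounded on
$L^2$. We have $\eps(\nabla g)(x-\eps Py)=-P\nabla_y[g(x-\eps Py)]$. Integration by
parts in $y$ therefore gives
\begin{equation}\label{eq:Aj}
|\eps\cA_j\nabla g|\le C\cM g,\qquad
|\nabla\cA_jg-\cA_j\nabla g|+|\partial_t\cA_jg-\cA_j\partial_tg|\le C\|g\|_{L^\infty}.
\end{equation}
By approximation these bounds extend to nonsmooth $g$, with derivatives in the sense of
distributions. Choose $b\in C^1_c((0,\infty))$ with $0\le b\le1$ and $b=1$ on
$[r_0,r_1]$, and set
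\[
F=\cA_0\big[b(\rho)U\big]+\cA_1\big[b(\rho)\Theta\big].
\]
We claim that
\begin{equation}\label{eq:Fest}
|F|+|\eps\nabla F|\le C,\qquad\|\eps\nabla F-\Theta\no\|^2\le C\eps(\cE+\eps).
\end{equation}

The first bound follows from \eqref{eq:Aj}. Replacing $b$ by $1$ changes $\eps\nabla F$
by $O(\cM1_{\{b\ne1\}}+\eps)$. By \eqref{eq:coerc} it thus suffices to prove the second
bound for $b\equiv1$. We have
\[
\eps\nabla U=\Theta\no+O(|\ee|),\qquad\eps\nabla\Theta=Q\Theta_c\no+O(|\ee|),
\]
and $\no$ varies by $O(\eps)$ on each cylinder. Up to errors $O(\cM\ee+\eps)$ it follows
that
\[
\eps\nabla F=\no\Big(\cA_0\Theta-\fint_Z(1-y_d)\,\partial_{y_d}\big[\Theta(x-\eps Py)\big]\sd y\Big)
=\no\fint_{|y'|<1}\Theta\big(x-\eps P(y',0)\big)\sd y' .
\]
The vector $P(y',0)$ is orthogonal to $\no(x)$. So the last average differs from
$\Theta(x)$ by at most
\[
C\eps+C\fint_{|y'|<1}\int_0^1|\ee|\big(x-s\eps P(y',0)\big)\sd s\sd y' .
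\]
All errors are bounded in $L^2$ by $C(\|\ee\|+\eps)$. This proves \eqref{eq:Fest}.

\smallskip\noindent\emph{Step 2: Removing regions of extreme density.}
Let $\Xi\ge0$ be a $C^1$ function with $\Xi=1$ on $[0,r_0/2]$, $\Xi=0$ on $[r_0,r_1]$
and $\Xi(\rho)=\rho$ for $\rho\ge2r_1$. Put
\[
k_\eps(x)=\eps^{-d}e^{-|x|/\eps},\qquad N=k_\eps*\Xi(\rho),\qquad\cG=\{N\le N_0\}.
\]
Then $|\eps\nabla N|\le N$ and $\int_{\R^d}N\le C\eps\cE$. We fix $N_0>0$ so small that,
for $x\in\cG$, we have $\rho\ge r_0/2$ on at least half of the ball $B_{2\eps}(x)$.

On $\cG$ we also have $k_\eps*\rho\le C$, because $\rho\le\Xi(\rho)+2r_1$. So every ball
of radius $\eps$ that meets $\cG$ has mass at most $C\eps^d$. Hence
$k_\eps*(\rho1_\cG)\le C$ everywhere, and
\begin{equation}\label{eq:good}
\int_\cG\rho\,(k_\eps*|g|)^2\sd x\le C\int_\cG\rho\,(k_\eps*g^2)\sd x\le C\int_{\R^d}g^2\sd x .
\end{equation}
Let $\omega$ be smooth with $\omega=1$ on $[0,N_0/2]$ and $\omega=0$ on $[N_0,\infty)$.
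Our test field is
\[
\bX=\varphi\,\no,\qquad\varphi=\eps\,a\,\omega(N)F .
\]
The set $\{N\ge N_0/2\}$ has measure at most $C\eps\cE$. So \eqref{eq:Fest} yields
\begin{equation}\label{eq:phiest}
|\varphi|\le C\eps|a|,\qquad|\nabla\varphi|\le C,\qquad
\|\nabla\varphi-a\Theta\no\|^2\le C\eps\cE+C_a\eps^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: The time derivative.}
Put
\[
w_\eps=\big(k_\eps*(\rho|\we|^2)\big)^{1/2},\qquad
\ell=|\eps\nabla F|+\eps+1_{\{N\ge N_0/2\}} .
\]
Then $\ell\le C$. Since $|\Theta|\le C_0Q$, we also have $\|\ell\|\le C\sqrt\eps$.

Let $x\in\cG$, and let $\mathbf z$ be the mean value of $\ve$ over
$B_{2\eps}(x)\cap\{\rho\ge r_0/2\}$. Then $|\mathbf z|\le C(1+w_\eps(x))$. The trace and
Poincar\'e inequalities give
$\cM(\ve-\mathbf z)(x)\le C\eps\,(k_\eps*|\nabla\ve|)(x)$. For $B=bU$ and $B=b\Theta$ we
therefore obtain from \eqref{eq:Aj}, at the point $x$,
\[
\eps\cA_j\Div(B\ve)=\mathbf z\cdot\eps\cA_j\nabla B+O\big(\eps\,k_\eps*|\nabla\ve|\big).
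\]
Together with \eqref{eq:renorm} this shows that on $\cG$
\[
|\eps\partial_tF|\le C\Big((1+w_\eps)\ell+k_\eps*\big(\eps|\nabla\ve|+|\mu|\big)+\iota\Big).
\]
Next, \eqref{eq:renorm} gives
$\partial_tN=k_\eps*\big[-\Div((\Xi-1)\ve)+(\Xi-1-\rho\Xi')\Div\ve\big]$. Here
$|\Xi-1|\le C\rho$ and $|\Xi-1-\rho\Xi'|\le C$. By the Cauchy--Schwarz inequality,
$|\eps\partial_tN|\le C(1+w_\eps+\eps\,k_\eps*|\nabla\ve|)$ on $\cG$. Altogether
\begin{equation}\label{eq:dtX}
|\partial_t\bX|\le C|a|1_\cG\Big((1+w_\eps)\ell+k_\eps*\big(\eps|\nabla\ve|+|\mu|\big)+\iota\Big)+C_a\eps .
\end{equation}
For fixed $\eps$ we thus have $\nabla\bX\in L^\infty$ and
$\partial_t\bX\in L^2(0,T_\eps;L^\infty)$. By mollification, $\bX$ is an admissible test
function in \eqref{eq:mom}.

\smallskip\noindent\emph{Step 4: The inertial terms.}
We use $|\ve|\le|\we|+C_0$, \eqref{eq:good}, and $\|\rho\|\le C$, which implies
$\|\sqrt\rho\,a\|\le C\alpha$. They give
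\begin{align*}
\int_\cG\rho|a\ve|(1+w_\eps)\ell+\int_\Omega\rho|\ve|^2|\nabla\bX|
 &\le C\cE+C\big(\|\ell\|+\|\nabla\bX\|\big)\le C\cE+C_a\sqrt\eps,\\
\int_\cG\rho|a\ve|\;k_\eps*\big(\eps|\nabla\ve|+|\mu|\big)
 &\le C\eps\|\nabla\ve\|+C\big(\sqrt\cE+\alpha\big)\|\mu\|,\\
\int_\Omega\rho|a\ve|&\le C\alpha .
\end{align*}
Let
\[
\mathcal I:=\int_0^t\!\!\int_\Omega\big(\rho\ve\cdot\partial_t\bX+\rho\ve\otimes\ve:\nabla\bX\big)
-\int_\Omega\rho\ve\cdot\bX\Big|_0^t .
\]
By \eqref{eq:phiest}, \eqref{eq:dtX} and \eqref{eq:apriori},
\[
|\mathcal I|\le\int_0^t\big(\delta\|\mu\|^2+C_\delta\cE\big)
+C\alpha\big(\eps+\sqrt{\eps t}+\iota t\big)+C_a\big(\sqrt\eps\,t+\eps\sqrt t\big).
\]

\smallskip\noindent\emph{Step 5: The stresses.}
By \eqref{eq:mom} and \eqref{eq:divcurl},
\[
\mathcal I=\int_0^t\!\!\int_\Omega\Big(\Sigma\Div\bX+\nu\curl\ve\cdot\curl\bX
-\big(\bT-\tfrac W\eps\bI\big):\nabla\bX\Big).
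\]
Inserting $\eps\nabla c=Q\no+\ee$ gives $(\eps\bT-W\bI)\no=Q\ee+O(|\ee|^2)$. Moreover
$\nabla\bX=\no\otimes\nabla\varphi+O(\eps)$. Hence \eqref{eq:coerc} and
\eqref{eq:phiest} imply
\[
\Big|\int_\Omega\big(\bT-\tfrac W\eps\bI\big):\nabla\bX-\avg{a\Theta Qe_n}\Big|\le C\cE+C_a\eps .
\]
Finally, $\Div\bX-a\Theta$ and $\curl\bX$ are bounded, and their squared $L^2$-norms are
at most $C\eps\cE+C_a\eps^2$. By Young's inequality,
\[
\Big|\int_\Omega\big(\Sigma(\Div\bX-a\Theta)+\nu\curl\ve\cdot\curl\bX\big)\Big|
\le C\|\Sigma_1\|_{L^1}+\delta\eps\big(\|\Sigma_2\|^2+\|\curl\ve\|^2\big)+C_\delta\cE+C_{a,\delta}\eps .
\]
These estimates and Step 4 prove the proposition.
\end{proof}

\section{The Initial Layer}\label{sec:layer}

In this section the assumptions of Theorem~\ref{thm:loss} hold. We fix $K\ge1$ and use
the fast time
\[
\tau=\frac t{\bar\nu\eps}\in[0,K].
\]
Constants may depend on $K$.

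\subsection{The Expanding Profile}

We describe a flat layer with $c$ as the independent variable. Its density is
$R(c,\tau)$, the rescaled slope of $c$ is $Q(c,\tau)$, and a fluid particle changes its
value of $c$ at the rate $V(c,\tau)$. On the time scale $\eps$ one expects the chemical
potential to be negligible, which means $W_c=Rf'$ for $W=Q^2/2$. The balance of normal
stresses says that the fluid expands at the rate $W$. This motivates the next lemma. It
is convenient to write $R$ and $W$ as functions of $\phi=f(c)\in[0,\frac14]$, and to
extend them to $\phi\in I:=[-\frac1K,1]$.

\begin{lem}\label{lem:profile}
There are a Lipschitz function $\sR\colon I\times[0,K]\to[e^{-K},4]$ and a continuous
function $V\colon[-1,1]\times[0,K]\to\R$ with the following properties. Let
\begin{gather*}
\sW(\phi,\tau)=\int_0^\phi\sR(\phi',\tau)\sd\phi',\qquad
R=\sR(f(c),\tau),\qquad W=\sW(f(c),\tau),\\
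Q=\sqrt{2W},\qquad\sigma(\tau)=\int_{-1}^1Q\sd c .
\end{gather*}
\begin{enumerate}
\item[(i)] $\sR(\cdot,0)=1$, $\sR(0,\cdot)=1$, $\sW\in C^1$, and $\sR(\cdot,\tau)$ is
strictly decreasing for $\tau>0$.
\item[(ii)] $|V|\le1-c^2$ and $|V_c|\le C$. Moreover $Vf'=A(f(c),\tau)$, where $A\le0$ is
uniformly Lipschitz in $\phi\in I$ and vanishes for $\phi\notin(0,\frac14)$.
\item[(iii)] We have
\begin{align}
\sW_\tau&=-\int_0^\phi A\,\sR_\phi\sd\phi'-\tfrac12\sW^2\le-\tfrac12\sW^2,\label{eq:Wtau1}\\
W_\tau&=2WV_c-VW_c-2W^2,\qquad\sigma'(\tau)=\int_{-1}^1Q\,(2V_c-W)\sd c .\label{eq:Wtau2}
\end{align}
\item[(iv)] $\sigma(0)=\sigma_0$ and $\sigma(\tau)^2\le\frac8\tau\log(1+\frac\tau4)$.
\end{enumerate}
\end{lem}

\begin{proof}
We solve
\begin{equation}\label{eq:transport}
\sR_\tau+A\,\sR_\phi=-\sR\,\sW,\qquad\sR(\cdot,0)=1 .
\end{equation}
For $\phi\le0$ we have $A=0$, and $\sR=(1+\phi\tau/2)^{-2}\in[1,4]$ is a solution. For
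$\phi\in[0,1]$ we use Schauder's fixed point theorem in the set $\mathcal S$ of
continuous functions $[0,1]\times[0,K]\to[e^{-K},1]$.

\smallskip\noindent\emph{Step 1: Definition of $V$.}
Let $\sR\in\mathcal S$ and fix $\tau$. Then $Q$ is comparable to $1-c^2$. With
$g=-f'=c(1-c^2)$ consider
\begin{equation}\label{eq:beta}
-(Qg^2\beta_c)_c+6cQg\,\beta=\tfrac32RQg^2\qquad\text{on }(0,1).
\end{equation}
We solve this equation on $[\frac1j,1-\frac1j]$ with Neumann conditions. Since $Rg\le c$,
the maximum principle gives $0\le\beta\le\frac14$. Letting $j\to\infty$ yields a solution
on $(0,1)$ with the same bounds.

For any bounded solution, $(Qg^2\beta_c)_c=O(c^2(1-c)^2)$. So $Qg^2\beta_c$ has limits at
$0$ and $1$. They vanish, because $1/(Qg^2)$ is not integrable at either end. As $Qg^2$ is
comparable to $c^2(1-c)^3$, we obtain $|\beta_c|\le C$. Testing the equation for the
difference of two bounded solutions with this difference shows that $\beta$ is unique. By
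uniqueness and the Arzel\`a--Ascoli theorem, $\beta\in C([0,1])$ depends continuously on
$\sR(\cdot,\tau)$.

Let $V=g\beta$, extended to an odd function. Then $A=-g^2\beta$ on $[0,\frac14]$, and
$A_\phi=2g_c\beta+g\beta_c$ is bounded. So (ii) holds uniformly on $\mathcal S$. Since
$W_c=Rf'$, the operator $\mathcal LV=-2WV_{cc}-W_cV_c+Rf''V$ satisfies
\[
\mathcal Lg=2Wf'''=12cW,\qquad\mathcal L(g\beta)=\beta\,\mathcal Lg-\tfrac Qg(Qg^2\beta_c)_c .
\]
Hence \eqref{eq:beta} is equivalent to
\begin{equation}\label{eq:V}
\mathcal LV=-3WW_c .
\end{equation}

\smallskip\noindent\emph{Step 2: The fixed point.}
Given $\sR\in\mathcal S$, let $\Phi(s)=\Phi(s;\phi,\tau)$ solve $\Phi'=A(\Phi,s)$,
$\Phi(\tau)=\phi$. Put
\[
\hat\sR(\phi,\tau)=\exp\Big(-\int_0^\tau\sW(\Phi(s),s)\sd s\Big).
\]
Since $0\le\sW\le1$, we have $\hat\sR\in\mathcal S$. By Step 1, $\hat\sR$ is uniformly
Lipschitz and depends continuously on $\sR$. So there is a fixed point, and it solves
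\eqref{eq:transport}. The characteristics preserve order, $\phi=0$ is one of them, and
$\sW$ is strictly increasing in $\phi$. Hence $\sR(0,\cdot)=1$, and $\sR(\cdot,\tau)$ is
strictly decreasing for $\tau>0$.

\smallskip\noindent\emph{Step 3: The identities.}
Integrating \eqref{eq:transport} in $\phi$ gives \eqref{eq:Wtau1}. The expression for
$\sW_\tau$ is continuous, because $A$ is continuous and $\sR_\phi$ is weakly-$*$
continuous in $\tau$. So $\sW\in C^1$. By \eqref{eq:transport},
$\partial_cW_\tau=-Vf'R_c-WW_c$. By \eqref{eq:V},
\[
\partial_c(2WV_c-VW_c-2W^2)=-\mathcal LV-Vf'R_c-4WW_c=-Vf'R_c-WW_c .
\]
Both sides of the first identity in \eqref{eq:Wtau2} are even and vanish at $c=1$, so they
agree. Dividing by $Q$ gives $Q_\tau=Q(2V_c-W)-(VQ)_c$, and the formula for $\sigma'$
follows.

For $\phi\ge0$ monotonicity gives $\sW\ge\phi\sR$ and $A\sR_\phi\ge0$. Thus
$\sR_\tau\le-\phi\sR^2$ and $\sR\le(1+\phi\tau)^{-1}$. It follows that
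$W\le\frac1\tau\log(1+\frac\tau4)$, which proves (iv).
\end{proof}

\subsection{A Relative Entropy with Artificial Pressure}

\begin{prop}\label{prop:layer}
Let $\cF$ be given by \eqref{eq:F}. Then
\[
\limsup_{\eps\to0}\ \esssup_{0<\tau<K}\big(\cF(\bar\nu\eps\tau)-\sigma(\tau)|\Gamma_0|\big)\le0 .
\]
\end{prop}

\begin{proof}
We use Section~\ref{subsec:excess} with the stationary surface $\Gamma_0$ and the
potential $W$ of Lemma~\ref{lem:profile}. The constants $C$ do not depend on the cut-off
$\zeta$. The terms $o(1)$ tend to zero as $\eps\to0$ for fixed $\zeta$ and $\delta$,
uniformly for almost all $\tau\in[0,K]$.

\smallskip\noindent\emph{Step 1: The artificial energy.}
Let
\[
G(\rho,\tau)=\max_{\phi\in I}\big(\sW(\phi,\tau)-\rho\phi\big)\ge0 .
\]
For $\tau>0$ the maximizer $\phi^*=\phi^*(\rho,\tau)$ is unique. Hence $G$ is $C^1$ for
$\tau>0$, with
\[
G_\rho=-\phi^*,\qquad G_\tau=\sW_\tau(\phi^*),\qquad G-\rho G_\rho=W^*:=\sW(\phi^*).
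\]
Moreover $G(1,\cdot)=0$. We define
\begin{equation}\label{eq:eta}
\eta:=\rho f(c)+G-W=\int_{f(c)}^{\phi^*}(\sR-\rho)\sd\phi
=\Big|\int_{f(c)}^{\phi^*}|\sR-\rho|\sd\phi\Big| .
\end{equation}
The last equality holds because $\sR>\rho$ to the left of $\phi^*$ and $\sR<\rho$ to the
right of it. If $\rho\le r_0:=e^{-K}/2$, then $\phi^*=1$ and $\eta\ge\frac34r_0$. If
$\rho\ge r_1:=5$, then $\phi^*=-1/K$ and $\eta\ge(\rho-4)/K$.

Put $\theta=\bar\nu\eps\Div\ve$, so that
$\bar\nu\|\Div\ve\|^2\sd t=\avg{\theta^2}\sd\tau$. We apply Lemma~\ref{lem:renorm} on
$[\tau_1,\tau]$ and let $\tau_1\to0$. With \eqref{eq:Wtau1} this gives
\begin{equation}\label{eq:Gevol}
\avg{G}=\int_0^\tau\avg{W^*\theta+\sW_\tau(\phi^*)}\sd\tau'
\le\frac12\int_0^\tau\avg{\theta^2}\sd\tau'\le C .
\end{equation}
In particular $\avg{W}\le\avg{\rho f+G}\le C$. The relative entropy is
\[
\cE:=\cF+\avg{G}-\int_\Omega\xi\cdot\nabla\psi
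=\widetilde E-E+\int_\Omega\Big(\tfrac12\rho|\we|^2+\tfrac1{M^2}\Pi(\rho|r)\Big)+\avg{h+\eta}.
\]
It is bounded, and it satisfies \eqref{eq:coerc}. In case (a) we have $r=1+O(\eps)$ on
the present time interval, and in case (b) we have $r=1$. So in both cases
\begin{equation}\label{eq:Pi1}
M^{-2}\int_\Omega\Pi(\rho)\le\cE+C\eps .
\end{equation}

\smallskip\noindent\emph{Step 2: The interface does not move.}
Lemma~\ref{lem:renorm} with $B=\sqrt{1+(\rho-1)^2}-1$ gives
$\int_\Omega B(\rho(t))\le C\sqrt t$. So $\rho(t)\to1$ in $L^1$. By \eqref{eq:phase} with
$b(1)=1$, the integral $\int_\Omega b(\rho)\Psi(c)\varphi$ changes by $O(\sqrt t)$ for each
smooth $\varphi$. Hence $\Psi(c(t))$ converges weakly to $\Psi(2\chi(\cdot,0)-1)$. This
limit takes only the extreme values of $\Psi$ on $[-1,1]$. Therefore
$c(t)\to2\chi(\cdot,0)-1$ in $L^1$, uniformly for almost all $t\le\bar\nu\eps K$.
Integrating by parts, we get for uniformly bounded functions $k$
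\[
\int_\Omega k(c)\,\xi\cdot\nabla c\sd x=|\Gamma_0|\int_{-1}^1k\sd c+o(1).
\]
We apply this to $k=Q$ and to $k=Q(2V_c-W)$. With \eqref{eq:Wtau2} we obtain
\begin{equation}\label{eq:calib}
\int_\Omega\xi\cdot\nabla\psi=\sigma(\tau)|\Gamma_0|+o(1)
=\sigma_0|\Gamma_0|+\int_0^\tau\avg{(2V_c-W)\,\eps Q\,\xi\cdot\nabla c}\sd\tau'+o(1).
\end{equation}
By Lemma~\ref{lem:rel} and the assumptions on the data,
$\cF(t)=\sigma_0|\Gamma_0|+\widetilde E|_0^t+o(1)$. Combining this with
\eqref{eq:energy}, \eqref{eq:Gevol}, \eqref{eq:calib} and \eqref{eq:h2} yields
\begin{equation}\label{eq:E1}
\cE+\bar\nu\int_0^\tau\big(\nu\eps\|\curl\ve\|^2+m_0\|\mu\|^2\big)\sd\tau'
\le\int_0^\tau\big(\avg{J_1}+C\cE\big)\sd\tau'+o(1),
\end{equation}
where
\[
J_1=-\theta^2+W^*\theta+\sW_\tau(\phi^*)-(2V_c-W)(Q^2+Qe_n).
\]

\smallskip\noindent\emph{Step 3: Two terms that may be added.}
Let
\[
J_2=W(\theta-W-Qe_n),\qquad J_3=\rho A(f(c))+V_c(Q^2+2Qe_n).
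\]
We apply Proposition~\ref{prop:balance} with $U=\psi/2$, $\Theta=W$, $a=\zeta$, $\iota=1$,
and, in accordance with \eqref{eq:Pi},
\[
\Sigma_1=-\frac{(\gamma-1)\Pi(\rho)}{M^2},\qquad
\Sigma_2=\frac{\theta-W}\eps-\frac{\gamma(\rho-1)}{M^2}.
\]
By \eqref{eq:Pi1}, \eqref{eq:apriori} and \eqref{eq:h1},
\begin{gather*}
\|\Sigma_1\|_{L^1}\le C(\cE+\eps),\qquad
\eps\|\Sigma_2\|^2\le2\avg{(\theta-W)^2}+C\frac\eps{M^2},\\
\int_\Omega W\frac{|p(\rho)-1|}{M^2}\le C\cE+C\frac{\sqrt\eps}M,\qquad
(1-\zeta)|J_2|\le\delta(\theta-W)^2+C_\delta h .
\end{gather*}
Here we use the hypothesis $\eps/M^2\to0$. Dividing the estimate of
Proposition~\ref{prop:balance} by $\bar\nu\eps$, we find
\begin{equation}\label{eq:J2}
\Big|\int_0^\tau\avg{J_2}\Big|
\le\int_0^\tau\Big(3\delta\big(\avg{(\theta-W)^2}+\eps\|\curl\ve\|^2+\|\mu\|^2\big)+C_\delta\cE\Big)
+C\|\zeta\|_{L^4}+o(1).
\end{equation}
Next we test \eqref{eq:weakmu} with $V(c,\tau)$. By \eqref{eq:h2} this gives
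$\avg{J_3}=\int_\Omega\rho\mu V+O(\cE)$. Since $\rho^2V^2\le C\rho f+C\Pi(\rho)$, it
follows that
\begin{equation}\label{eq:J3}
\big|\avg{J_3}\big|\le\delta\|\mu\|^2+C_\delta(\cE+\eps).
\end{equation}

\smallskip\noindent\emph{Step 4: Completing the squares.}
In $J:=J_1+J_2+J_3$ the terms with $e_n$ cancel. By \eqref{eq:Wtau2} we have
$(W-V_c)Q^2=-W_\tau-VW_c$, and $VW_c=RA(f(c))$. Therefore
\[
J=-\theta^2+(W^*+W)\theta-W^2+\sW_\tau(\phi^*)-\sW_\tau(f(c))+(\rho-R)A(f(c)).
\]
Either $\sR(\phi^*)=\rho$, or $\phi^*\in\partial I$ and $A(\phi^*)=0$. We write
$\sR_\phi=(\sR-\rho)_\phi$ in \eqref{eq:Wtau1} and integrate by parts. This gives
\[
\sW_\tau(\phi^*)-\sW_\tau(f(c))=(R-\rho)A(f(c))+\int_{f(c)}^{\phi^*}A_\phi\,(\sR-\rho)\sd\phi
-\tfrac12\big((W^*)^2-W^2\big).
\]
With \eqref{eq:eta} we conclude that
\begin{equation}\label{eq:squares}
J=-\tfrac12(\theta-W)^2-\tfrac12(\theta-W^*)^2+\int_{f(c)}^{\phi^*}A_\phi\,(\sR-\rho)\sd\phi
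\le-\tfrac12(\theta-W)^2+C\eta .
\end{equation}

We insert \eqref{eq:J2}--\eqref{eq:squares} into \eqref{eq:E1} and fix $\delta$ small.
This gives
\[
\cE\le C\int_0^\tau\cE\sd\tau'+C\|\zeta\|_{L^4}+o(1).
\]
By Gronwall's lemma, $\cE\le C\|\zeta\|_{L^4}+o(1)$. Since $G\ge0$, \eqref{eq:calib}
implies
\[
\cF\le\sigma(\tau)|\Gamma_0|+C\|\zeta\|_{L^4}+o(1).
\]
The left-hand side does not depend on $\zeta$, and $\|\zeta\|_{L^4}$ can be chosen
arbitrarily small.
\end{proof}

\section{Estimates for Critical Mach Numbers}\label{sec:critical}

In this section the assumptions of Theorem~\ref{thm:pin} hold. We write $R=R_\kappa$,
$W=W_\kappa$ and $\sigma=\sigma_\kappa$. Since $\Pi'(R)=-\kappa f$, we have
\begin{equation}\label{eq:RW}
W=\frac{1-p(R)}\kappa,\qquad W_c=Rf'=-\frac{p'(R)R_c}\kappa,\qquad
\eta:=\rho f+\frac{\Pi(\rho)}\kappa-W=\frac{\Pi(\rho|R)}\kappa .
\end{equation}
The functions $R$ and $Q/(1-c^2)$ are smooth and positive on $[-1,1]$, and
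$|R_c|\le CQ$.

We use Section~\ref{subsec:excess} with the surfaces $\Gamma_t$ of the limit solution. We
fix $\zeta_0$ such that $\zeta_0(z)=1-z^2$ near $0$ and $\zeta_0(z)<1$ for $z\ne0$. Then
\eqref{eq:h1} gives
\begin{equation}\label{eq:dQ}
d_\Gamma^2\,Q^2\le Ch .
\end{equation}
With $\cF$ from \eqref{eq:F} and $r\equiv1$, the relative entropy is
\[
\cE:=\cF+\int_\Omega\psi\Div\xi
=\widetilde E-E+\int_\Omega\tfrac12\rho|\we|^2+\avg{h+\eta}.
\]
We have $\avg{W}\le E\le C$. So $\cE$ is bounded and satisfies \eqref{eq:coerc} with
$r_0=R(0)/2$ and $r_1=2$.

\begin{lem}[Pinning]\label{lem:pin}
For every Lipschitz function $\varphi(x,t)$ and almost every $t$,
\[
\Big|\int_\Omega\psi\varphi\Big|_0^t-\int_0^t\!\!\int_\Omega\psi\,(\partial_t\varphi+\ve\cdot\nabla\varphi)\Big|
\le C_\varphi\Big(\int_0^t\frac{\|\mu\|}{\sqrt\eps}\sqrt\cE\sd s+\sqrt\eps\Big).
\]
\end{lem}

\begin{proof}
Fix $\rho_1$ with $R(\frac12)<\rho_1<1$. Choose $b\in C^1_c((\rho_1,\infty))$ with
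$b(\rho)=\rho$ near $1$. Choose $\tilde\psi\in C^1$ with $\tilde\psi=0$ for
$c\le-\frac12$ and $\tilde\psi=\sigma$ for $c\ge\frac12$. Let $B=b(\rho)\tilde\psi(c)$.
Then
\[
|B-\psi|+|B-\rho B_\rho|\le C\big(|\rho-1|+Q\big),
\]
and the right-hand side is $O(\sqrt\eps)$ in $L^\infty(0,T_0;L^2)$. Where $B_c\ne0$, we
have $\rho>\rho_1$ and $R(c)\le R(\frac12)$. So $\eta$ is bounded below there by a positive
constant, and $\|B_c\|^2\le C\eps\cE$. The assertion follows by testing \eqref{eq:renorm}
with $\varphi$ and replacing $B$ by $\psi$.
\end{proof}

\begin{lem}[Equipartition]\label{lem:equi}
Let $a(x,t)$ be Lipschitz with $|a|\le C\zeta$. Then for every $L\ge2$
\[
\Big|\int_0^t\avg{aQe_n}\sd s\Big|\le C\log L\int_0^t\cE\sd s+\frac CL+C\sqrt\eps,
\]
where $C$ does not depend on $L$.
\end{lem}

\begin{proof}
Define
\[
y(c)=\int_0^c\frac R{\max(Q,1/L)}\sd c',\qquad V=\frac{Qy}R,\qquad
\Theta=-\frac{VR_c}R,\qquad U=\int_0^c\frac\Theta Q\sd c' .
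\]
We have $|y|\le C\min(\log L,1+|\log Q|)$. Hence $|V|\le C$ and $|V_c|\le C\log L$, and
\eqref{eq:UTheta} holds with $\iota=0$ and $C_0$ independent of $L$.

Testing \eqref{eq:weakmu} with $aV(c)$ gives
\[
\avg{a\big(\rho f'V+V_c|\eps\nabla c|^2\big)}=O\big(\|\mu\|+\sqrt\eps\big).
\]
Integration by parts gives
\[
\avg{a(VQ)_c(Q+e_n)}=\int_\Omega a\,\no\cdot\nabla(VQ)=O(\sqrt\eps).
\]
We subtract these identities and use \eqref{eq:h2} and $QQ_c=Rf'$. This yields
\begin{equation}\label{eq:equi1}
\avg{a\big((\rho-R)f'V+(QV_c-VQ_c)e_n\big)}=O\big(\cE\log L+\|\mu\|+\sqrt\eps\big).
\end{equation}

By \eqref{eq:Pi} and \eqref{eq:RW} we have $\Sigma=\Sigma_1+\Sigma_2$ with
\[
\Sigma_1=-\frac{(\gamma-1)\eta}\eps,\qquad
\Sigma_2=\bar\nu\Div\ve-\frac{p'(R)(\rho-R)}{\kappa\eps},
\]
and $\Theta p'(R)/\kappa=Vf'$. Moreover $\|\Sigma_1\|_{L^1}\le C\cE$,
$\int_0^t\cD\le C\int_0^t\cE+C\eps$, and
$\|\Theta\Div\ve\|_{L^1}\le C\sqrt\eps\|\nabla\ve\|$. Proposition~\ref{prop:balance} with
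$\delta=1$ therefore gives
\begin{equation}\label{eq:equi2}
\Big|\int_0^t\avg{a\big((\rho-R)f'V+\Theta Qe_n\big)}\Big|\le C\int_0^t\cE+C\sqrt\eps .
\end{equation}
In the difference of \eqref{eq:equi1} and \eqref{eq:equi2} the density drops out. The
remaining coefficient of $ae_n$ is
\[
QV_c-VQ_c-\Theta Q=\frac{Q^2}R\Big(\frac{RV}Q\Big)_c=Q-k,\qquad k:=Q\,(1-LQ)_+ .
\]

It remains to estimate $\avg{ake_n}$. Since $0\le k\le\min(Q,1/L)$, an integration by
parts gives
\[
\avg{\zeta k^2}\le\avg{\zeta kQ}=\int_\Omega k(c)\,\xi\cdot\nabla c-\avg{\zeta ke_n}
\le\frac CL+\frac12\avg{\zeta k^2}+C\cE .
\]
Hence $|\avg{ake_n}|\le C\avg{\zeta k^2}+C\cE\le C/L+C\cE$.
\end{proof}

\section{Convergence Results}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Fix $K\ge1$. By Proposition~\ref{prop:layer} there are times
$t_\eps\in(\bar\nu\eps K/2,\bar\nu\eps K)$, admissible in Lemma~\ref{lem:rel}, such that
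\[
\limsup_{\eps\to0}\cF(t_\eps)\le C\Big(\frac{\log(1+K)}K\Big)^{1/2}.
\]
Here we used Lemma~\ref{lem:profile}(iv), so $C$ does not depend on $K$. We apply
Lemma~\ref{lem:rel}(a), or Lemma~\ref{lem:rel}(b) with $\mathbf g=0$ and
$\|\bT\|_{L^1}\le C\cF$. Gronwall's lemma gives
\[
\esssup_{t_\eps<t<T_0}\cF+\int_{t_\eps}^{T_0}\|\nabla\we\|^2\le C\cF(t_\eps)+o(1),
\]
again with $C$ independent of $K$. Letting first $\eps\to0$ and then $K\to\infty$ proves
\eqref{eq:loss}.

By \eqref{eq:loss} and \eqref{eq:apriori} we have $\int_0^{T_0}\Ei\to0$, and
$(\rho,\ve)\to(r,\ue)$ in $L^1(\Omega\times(0,T_0))$. In \eqref{eq:phase} we choose $b$
with $b(\rho)=\rho$ near the range of $r$. Then the right-hand side tends to zero in
$L^1$. So every weak-$*$ limit of $b(\rho)\Psi(c)$ is a bounded solution of the continuity
equation with velocity $\ue$ and initial value $\Psi(2\chi(\cdot,0)-1)$. Since $\ue$ is
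smooth, this solution is unique and equals $r\Psi(2\chi-1)$. Hence $\Psi(c)$ converges
weakly to $\Psi(2\chi-1)$. This function takes only the extreme values of $\Psi$ on
$[-1,1]$, so $c\to2\chi-1$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
We use the notation of Section~\ref{sec:critical}. A dot denotes
$\partial_t+\ue\cdot\nabla$, and $\Lambda$ is the Jacobian matrix of $\ue$.

\smallskip\noindent\emph{Step 1: The relative entropy.}
The tangential derivatives of $\ue$ do not jump across $\Gamma_t$. By $\Div\ue=0$ and the
tangential part of the stress condition, neither does the normal derivative. So $\Lambda$
is Lipschitz, and $\llbracket\pi\rrbracket=\sigma H_{\Gamma_t}=-\sigma\Div\xi$ on
$\Gamma_t$. Thus $q=\pi+\sigma\chi\Div\xi$ is Lipschitz, and Lemma~\ref{lem:rel}(b)
applies with $\mathbf g=\sigma\chi\nabla\Div\xi$.

We add Lemma~\ref{lem:pin} with $\varphi=\Div\xi$ and use
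$(\partial_t+\ue\cdot\nabla)\Div\xi=\Div(\dot\xi-\Lambda\xi)$. This gives
\begin{equation}\label{eq:E2}
\begin{aligned}
&\cE\big|_0^t+\int_0^t\Big(\nu_0\|\nabla\we\|^2+\frac{m_0}{2\eps}\|\mu\|^2\Big)\\
&\qquad\le\int_0^t\Big(C\cE-\avg{J_4}+\int_\Omega(\psi-\sigma\chi)\,\we\cdot\nabla\Div\xi\Big)+C\sqrt\eps,
\end{aligned}
\end{equation}
where
\[
J_4=\eps\nabla c\cdot\big(\Lambda\,\eps\nabla c+Q(\dot\xi-\Lambda\xi)\big).
\]
Where $|d_\Gamma|\ge\delta_0$, we have $J_4=O(h)$ by \eqref{eq:h1}. Elsewhere we use that
$\dot d_\Gamma=0$ on $\Gamma_t$, because $m=0$. Consequently $\dot\zeta=O(d_\Gamma^2)$,
and the tangential part of $\nabla\dot d_\Gamma$ is $O(|d_\Gamma|)$. The vector
$\dot\no=\nabla\dot d_\Gamma-\Lambda^T\no$ is orthogonal to $\no$. With
$a=\zeta\,\no\cdot\Lambda\no$ it follows that
\[
\dot\xi-\Lambda\xi=a\no-\zeta(\Lambda+\Lambda^T)\no+\mathbf r,\qquad
|\mathbf r|\le C|d_\Gamma|,\quad|\mathbf r\cdot\no|\le Cd_\Gamma^2 .
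\]
We insert $\eps\nabla c=Q\no+\ee$ and use \eqref{eq:h1} and \eqref{eq:dQ}. The terms with
$Q^2$ cancel, and so do those with $Q\,\ee\cdot(\Lambda+\Lambda^T)\no$. We are left with
\begin{equation}\label{eq:J4}
J_4=aQe_n+O(h).
\end{equation}
This term is controlled by Lemma~\ref{lem:equi}.

\smallskip\noindent\emph{Step 2: The position of the interface.}
This step follows \cite{FH,HL}. Let $\tilde d$ be a smooth monotone truncation of
$d_\Gamma$ that equals $d_\Gamma$ near $\Gamma_t$ and is locally constant for
$|d_\Gamma|\ge\delta_0$. Since $0\le\psi\le\sigma$,
\[
\cV:=\int_\Omega(\sigma\chi-\psi)\,\tilde d=\int_\Omega|\sigma\chi-\psi|\,|\tilde d| .
\]
The function $\chi$ is transported by $\ue$, and
$|(\partial_t+\ue\cdot\nabla)\tilde d|\le C|\tilde d|$. Moreover
$\chi\nabla\tilde d=\nabla\max(\tilde d,0)$, so
$\int_0^t\int_\Omega\chi\,\we\cdot\nabla\tilde d=O(\sqrt\eps)$ by
Lemma~\ref{lem:rel}(b). Lemma~\ref{lem:pin} with $\varphi=\tilde d$ therefore gives
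\begin{equation}\label{eq:Vol}
\cV\big|_0^t\le\int_0^t\Big(C(\cV+\cE)+\frac{m_0}{2\eps}\|\mu\|^2
+\int_\Omega(\sigma\chi-\psi)\,\we\cdot\nabla\tilde d\Big)+C\sqrt\eps .
\end{equation}
On each normal segment we use
$(\int|g|\sd z)^2\le C\|g\|_{L^\infty}\int|g||z|\sd z$ and the embedding
$H^1\hookrightarrow L^\infty$ in one dimension. Integrating over $\Gamma_t$ yields
\begin{equation}\label{eq:slice}
\int_{\{|d_\Gamma|<\delta_0\}}|\sigma\chi-\psi|\,|\we|\le C\sqrt\cV\,\|\nabla\we\| .
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
By Assumption~\ref{ass:main} and \eqref{eq:wellprep}, $\cE(0)+\cV(0)\to0$. We combine
\eqref{eq:E2}--\eqref{eq:slice} with Lemma~\ref{lem:equi}. For all $L\ge2$ and almost all
$t$ we obtain
\begin{equation}\label{eq:final}
(\cE+\cV)(t)+\frac{\nu_0}2\int_0^t\|\nabla\we\|^2\le C_1\log L\int_0^t(\cE+\cV)+\frac{C_1}L+o(1),
\end{equation}
where $C_1$ does not depend on $L$. We finish with Yudovich's argument \cite{Yudovich}. Let
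\[
Y(t)=\limsup_{\eps\to0}\ \esssup_{(0,t)}\,(\cE+\cV).
\]
This function is bounded. By Fatou's lemma, $Y(t)\le C_1\log L\int_0^tY+C_1/L$. If $Y=0$
on $(0,t_1)$ for some $t_1\ge0$, Gronwall's lemma gives
$Y(t)\le C_1L^{C_1(t-t_1)-1}$ for $t\ge t_1$. Letting $L\to\infty$ shows that $Y=0$ for
$t<t_1+1/C_1$. After finitely many steps we get $Y(T_0)=0$. Then \eqref{eq:final} also
gives $\nabla\we\to0$ in $L^2(\Omega\times(0,T_0))$.

From $\cV\to0$ we obtain $\psi(c)\to\sigma\chi$, and hence $c\to2\chi-1$, in
$L^\infty(0,T_0;L^1)$. It follows that $-\int_\Omega\psi\Div\xi\to\sigma|\Gamma_t|$
uniformly in time. The remaining assertions follow from $\cE\to0$, \eqref{eq:RW} and
\eqref{eq:Pi}.
\end{proof}

\end{document}
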